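\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sect}[1]{\section*{\large\textsf{#1}}}

\begin{document}

\begin{center}
{\Large\bf\textsf{A Smooth Instanton for a Small Toral Universe}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1truecm
\centerline{\textsf{ABSTRACT}}
\medskip
McInnes argued that a Universe created from ``nothing'' as a flat three-torus is most probably born far smaller than the inflationary length $L$, and that it stays causally connected until Inflation begins. His instanton is singular and needs a postulated fluid of negative energy. Guth and Vilenkin found that the instantons are still singular when Casimir energy is used instead, and concluded that a torus cannot be created semiclassically. We show that it can. The Einstein equations with a cosmological constant and the Casimir stress of $N$ conformal scalars have real, smooth instantons bounded by a flat torus whose three dimensions are all of order $N^{1/4}(L_PL)^{1/2}$. The cycle which shrinks is a very long closed geodesic of this small torus. The curvature is parametrically below the gravitational cutoff, and the Lorentzian continuation inflates in every direction after a long period of global causal contact. For the tunnelling wave function, and for the Firouzjahi--Sarangi--Tye wave function with a sufficiently large decoherence term, we show that this is the most probable size among smooth instantons with flat homogeneous slices.

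\sect{1. Creating a Small Torus From Nothing}

If Inflation takes place at a length scale $L$ much greater than the Planck length $L_P$, something must prepare a homogeneous region of size $L$. Linde \cite{linde} proposed that space begins as a small compact flat manifold. Signals can then cross it many times while it grows, and chaotic mixing \cite{mixing} can keep it homogeneous.

McInnes \cite{mcinnes} asked whether creation from ``nothing'' \cite{vilenkin,hh} predicts such a beginning. Using the wave function of Firouzjahi, Sarangi and Tye [FST] \cite{fst}, with $L=10^4L_P$, he obtained a cubic torus of side about $0.023L$ and a Penrose diagram about a hundred times taller than it is wide. This prediction has a price. A flat space can be momentarily at rest only if some negative energy cancels that of the inflaton, and in \cite{mcinnes} this is a hypothetical fluid with density proportional to $-a^{-\gamma}$, where $a$ is the scale factor. The instantons are singular for every $\gamma$, and the wave function selects $\gamma=6$ through a discontinuity of the action which the singularity produces.

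Casimir energy is a physical source with the required sign. Zel'dovich and Starobinsky \cite{zs} used it for this purpose, and it puts the turning point at a size of order $(L_PL)^{1/2}$. Their instanton, however, is also singular. Guth and Vilenkin \cite{gv} recently re-examined the problem. They argued that a singular instanton describes an origin in a state of infinite energy, and concluded that the creation of a torus is either impossible or dependent on Planck-scale physics. Later work has avoided the need for a real instanton. Zhang \cite{zhang} takes the Casimir turning point itself as the beginning. Godet \cite{godet} sums complex no-boundary saddles, of the kind found by Louko and Ruback \cite{lr}, which have no Casimir back-reaction. Fumagalli et al \cite{fgjv} support a complex bra-ket wormhole with Casimir energy.

Here we construct the missing instanton. \emph{A small flat torus can be created by a real, non-singular Euclidean solution, using only a cosmological constant and free scalar fields, and it then inflates.} The idea is to close off the geometry along a closed geodesic of length about $L$, which winds around the small torus very many times. If this geodesic is spread evenly through the torus, the Casimir stress grows slowly enough towards the pole to be treated as a perturbation.

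In Section 2 we explain why the two obvious candidates fail. Section 3 chooses the cycle, Section 4 proves that the instanton exists, and Section 5 follows its Lorentzian evolution. These results are exact for the Einstein equations with the adiabatic Casimir stress. In Section 6 we estimate the terms which that approximation omits. Section 7 determines the most probable size.

\sect{2. Casimir Energy, and Why the Obvious Instantons Fail}

As in \cite{mcinnes}, the inflaton is represented by a cosmological constant $\Lambda=3/L^2$. We write $G=L_P^2$ and add $N$ real, massless, conformally coupled scalars, with $N$ large enough for graviton loops to be ignored. Consider a Euclidean metric $d\tau^2+g_{ij}(\tau)dx^idx^j$ with flat toral slices. The method of images \cite{dhi} gives the energy density $-(N/2\pi^2)\sum|v|^{-4}$. The sum contains one lattice vector $v$ for each non-trivial element of the fundamental group of the four-manifold. The stress tensor is $8\pi G\,T_{\mu\nu}=Ug_{\mu\nu}-4Q_{\mu\nu}$, where
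\begin{equation}\label{UQ}
U=\kappa\sum_v\frac1{|v|^4},\qquad Q_{\mu\nu}=\kappa\sum_v\frac{v_\mu v_\nu}{|v|^6},\qquad \kappa=\frac{4NG}{\pi}.
\end{equation}
It is traceless, so the field equation is
\begin{equation}\label{field}
R_{\mu\nu}=(\Lambda+U)\,g_{\mu\nu}-4Q_{\mu\nu}.
\end{equation}
This follows from the action $I=-(16\pi G)^{-1}\int\sqrt g\,(R-2\Lambda+2U)$. It also holds in signature $(-+++)$.

Let $\K=\frac12g^{-1}g_\tau$ be the extrinsic curvature of a slice and $V$ its volume. The source is conserved, because $U_\tau=-4\K^{ij}Q_{ij}$. The content of (\ref{field}) is
\begin{equation}\label{comp}
\frac{(V\K^i{}_j)_\tau}{V}=-(\Lambda+U)\delta^i_j+4Q^i{}_j,\qquad
\tfrac12\big[(\tr\K)^2-\tr\K^2\big]=U-\Lambda .
\end{equation}
The signature changes on a slice with $\K=0$ \cite{gh}, so $U=\Lambda$ there.

For a cubic torus the solution has scale factor proportional to $\cos^{1/2}(2\tau/L)$. This is the case $\gamma=4$ of \cite{mcinnes}, and it is singular at $\tau=-\pi L/4$. A smooth solution must instead close like $D^2\times T^2$, with just one circle shrinking.

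The simplest such solution is half of a product $S^2\times T^2$. Let $\Gamma$ be the hexagonal lattice with shortest vectors of length one, and put
\[
Z=\sum_{\lambda\in\Gamma\setminus0}|\lambda|^{-4}=\pi^2(1-2^{-2}+4^{-2}-5^{-2}+\cdots)\approx7.711 .
\]
Take a sphere of radius $r$ and the torus $\mathbb R^2/\ell\Gamma$. Then $Q$ is $U/2$ times the metric of the torus, and (\ref{field}) says that $U=\Lambda$ and $r^{-2}=2\Lambda$. Hence
\begin{equation}\label{rl}
r=\frac{L}{\sqrt6},\qquad \ell=\Big(\frac{4ZN}{3\pi}\Big)^{1/4}\sqrt{L_PL}\approx1.345\,N^{1/4}\sqrt{L_PL}.
\end{equation}
Casimir compactifications of this type are known \cite{adnv,afw}, and $dS_2\times T^2$ has been considered as a precursor of Inflation \cite{bpm}. But the product does not give Linde's beginning. One side of its equator has length $2\pi r$, and the other two sides never expand. We shall remove both defects with a single modification.

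\sect{3. Closing Off a Long Cycle}

In calculations we now set $r=1$, so that $\Lambda=1/2$. The letters $C,c$ denote positive constants independent of the parameters $n,w,M$ below. We write $f\asymp g$ for $cg\le f\le Cg$.

Write the product metric as $ds^2+\sin^2\!s\,d\phi^2+dX^2$, with $0\le s\le\pi/2$. Choose a prime $n\ge5$ and a non-zero $w\in n^{-1}\Gamma/\Gamma$, and identify
\begin{equation}\label{ident}
(\phi,X)\sim(\phi+2\pi/n,\;X+\ell w).
\end{equation}
This action of $\mathbb Z_n$ is free, even at the pole, so the quotient is a smooth manifold. Define
\begin{equation}
M=\frac{2\pi r}{n\ell}.
\end{equation}
The boundary is now a flat torus of volume $\frac{\sqrt3}2M\ell^3$ and diameter at most $(1+M/2)\ell$. We are interested in $M$ fixed and $n\asymp L/\ell$ large. The fundamental group of the quotient is represented by the vectors
\begin{equation}\label{vectors}
v=(\Delta\phi,\Delta X)=\ell\,(Mj,\;jw+\lambda),\qquad |j|<n/2,\quad\lambda\in\Gamma .
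\end{equation}

The new images, those with $j\ne0$, come close together near the pole. To control them we call $w$ \emph{admissible} if
\begin{equation}\label{adm}
\mathrm{dist}(jw,\Gamma)\ge\tfrac1{10}\,j^{-3/5}\qquad(0<j<n).
\end{equation}
\emph{At least half of the possible $w$ are admissible.} This follows from a counting argument of the kind used for good lattice points \cite{korobov}. By disc packing, $\Gamma$ has at most $8R^2$ non-zero points of length less than $R$. Since $n$ is prime, $w\mapsto jw$ permutes the $n^2-1$ candidates. The number which violate (\ref{adm}) is therefore at most
\[
0.08\,n^2\sum_{j\ge1}j^{-6/5}<0.48\,n^2\le(n^2-1)/2 .
\]

From now on $w$ is admissible. The estimate on which the construction depends is that, for all $y>0$,
\begin{equation}\label{key}
\mathcal S(y)\equiv\sum_{0<|j|<n/2}\;\sum_{\lambda\in\Gamma}\frac1{\big(y^2j^2+|jw+\lambda|^2\big)^2}\;\le\;C\min\big(y^{-3/2},\,n^{12/5}\big).
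\end{equation}
To prove it for $y\le1$, consider the points $(yj,jw+\lambda)\in\mathbb R^3$ with $|j|<n/2$. Two with the same $j$ are at least a unit distance apart. If their values of $j$ differ by $k$, with $0<k<n$, their distance is at least $\frac1{10}\max(yk,k^{-3/5})$. Since $(yk)^{3/8}(k^{-3/5})^{5/8}=y^{3/8}$, all the points are separated by at least
\[
d_0=\tfrac1{10}\max(y^{3/8},n^{-3/5}).
\]
The origin is one of them, and at most $C(R/d_0)^3$ of them lie within a distance $R\ge d_0$ of it. Summing over dyadic shells gives $\mathcal S\le Cd_0^{-4}$, as claimed. For $y\ge1$, comparison with an integral gives, uniformly in $x\in\mathbb R^2$,
\begin{equation}\label{plane}
\sum_{\lambda\in\Gamma}\big(\eta^2+|x+\lambda|^2\big)^{-m}\asymp\eta^{2-2m}\qquad(\eta\ge1,\;m=2,3).
\end{equation}
Thus $\mathcal S\le Cy^{-2}$ in this range, which completes the proof.

On the product geometry, the new images add $\mathcal S(M\sin s)/2Z$ to $U$. This is at most $C\mu s^{-3/2}$, where
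\[
\mu=M^{-3/2}.
\]
It can be very large near the pole, but its integral against the area element $\sin s\,ds$ is $O(\mu)$ \emph{however large $n$ may be}.

\sect{4. The Smooth Instanton}

We can now solve the equations with full back-reaction.

\medskip
\noindent\textbf{I.} \emph{There is an absolute constant $M_0$ with the following property. For every prime $n\ge5$, every admissible $w$ and every $M\ge M_0$, equation (\ref{field}), with the images (\ref{vectors}), has a smooth Riemannian solution on $(D^2\times T^2)/\mathbb Z_n$ whose boundary is a flat, totally geodesic three-torus. Its metric differs from the product metric by a relative amount at most $CM^{-3/2}$. Its curvature is at most $Cn^{12/5}/L^2$, and its non-contractible loops have length at least $c\,\ell n^{-3/5}$.}

\medskip
\noindent\emph{The equations.} The new images produce off-diagonal stresses, so we must keep all six components of the spatial metric:
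\begin{equation}\label{ansatz}
g=d\tau^2+a^2d\phi^2+h_{bc}\,(dX^b+\beta^bd\phi)(dX^c+\beta^cd\phi).
\end{equation}
Put $A=\sqrt{\det h}$, $F=\beta_\tau/a$, $P=AhF$ and $|F|^2=F\cdot hF$. Decompose $Q$ along the two-torus and its unit normal $(\partial_\phi-\beta^b\partial_b)/a$ in the slice. Call the normal, mixed and tangential parts $q$, $J$ and $\mathsf Q$. With $\xi=jw+\lambda+Mj\beta$ and $D^2=M^2j^2a^2+\xi\cdot h\xi$,
\begin{equation}\label{sums}
(U,\;q,\;J,\;\mathsf Q)=\frac1{2Z}\sum_{(j,\lambda)\neq0}\frac{\big(D^2,\;M^2j^2a^2,\;Mja\,h\xi,\;\xi\otimes h\xi\big)}{D^6}.
\end{equation}
The extrinsic curvature has components
\[
\K^\phi{}_b=\frac{(hF)_b}{2a},\qquad \K^\phi{}_\phi=\frac{a_\tau}a+\beta^b\K^\phi{}_b,\qquad \K^b{}_c=\tfrac12(h^{-1}h_\tau)^b{}_c-\beta^b\K^\phi{}_c .
\]
The first equation in (\ref{comp}) therefore becomes
\begin{align}
\frac{(Aa_\tau)_\tau}{aA}&=-(\Lambda+U)+4q-\tfrac12|F|^2,\label{E1}\\
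\frac{(aA\,h^{-1}h_\tau)_\tau}{2aA}&=-(\Lambda+U)\mathbf 1+4\mathsf Q+\tfrac12F\otimes hF,\label{E2}\\
P_\tau&=8AJ.\label{E3}
\end{align}
We shall recover the constraint at the end.

Write $d\tau=e^\sigma ds$, $a=e^\sigma\sin s$ and $h=\exp(\psi\mathbf 1+\chi)$, with $\chi$ symmetric and traceless. Primes denote $d/ds$, and $\Delta f=(\sin s\,f')'/\sin s$. The unknowns are $Y=(\psi,\chi,\sigma,P)$, with
\begin{equation}\label{beta}
\beta(s)=\int_0^se^{2\sigma}(Ah)^{-1}P\,\sin\tilde s\,d\tilde s .
\end{equation}
The boundary is totally geodesic exactly when
\begin{equation}\label{bc}
\psi'=\chi'=\sigma'=P=0\quad\text{at }s=\pi/2.
\end{equation}

The terms of (\ref{sums}) with $j=0$ depend only on $h$, and contribute nothing to $q$ or $J$. Averaging a unit vector $e$ over a regular hexagon gives $\langle e\otimes e\rangle=\frac12\mathbf 1$ and $\langle(e\cdot\chi e)\,e\otimes e\rangle=\frac14\chi$. These terms are therefore
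\begin{equation}\label{hex}
U_0=\tfrac12e^{-2\psi}\big[1+O(\chi^2)\big],\qquad \mathsf Q_0=\tfrac14e^{-2\psi}\big[\mathbf 1-\tfrac12\chi+O(\chi^2)\big].
\end{equation}
The left side of (\ref{E1}) is $e^{-2\sigma}[\Delta\sigma-1+\psi'(\cot s+\sigma')]$. Multiplied by $2e^{2\sigma}h$, equation (\ref{E2}) is an equation between symmetric matrices, with left side $\Delta h+\psi'h'-h'h^{-1}h'$. Solving for the highest derivatives, we obtain
\begin{equation}\label{system}
\begin{aligned}
(\Delta+2)\psi&=\mathcal N_1, &\qquad (\Delta+1)\chi&=\mathcal N_2,\\
(\Delta+2)\sigma+\psi'\cot s-\psi&=\mathcal N_3, & P'&=\mathcal N_4 .
\end{aligned}
\end{equation}
The remainders $\mathcal N_i$ consist of three kinds of term:
\begin{itemize}
\item[(a)] smooth functions of $(\psi,\chi,\sigma)$ which vanish to second order at zero;
\item[(b)] quadratic forms in $(\psi',\chi',\sigma',P)$;
\item[(c)] linear combinations of the $j\ne0$ parts of (\ref{sums}).
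\end{itemize}
The coefficients in (b) and (c) are smooth functions of $(\psi,\chi,\sigma)$. Only the sums in (c) involve $n,w,M$.

\medskip
\noindent\emph{The linear problem.} We use the norms
\[
\|Y\|=\sup\big(|\psi|+|\chi|+|\sigma|\big)+\sup s^{3/4}\big(|\psi'|+|\chi'|+|\sigma'|+|P|\big),\qquad \|f\|_*=\sup s^{7/4}|f| .
\]
The axisymmetric Neumann eigenvalues of $-\Delta$ on a hemisphere are $l(l+1)$ with $l$ even, that is $0,6,20,\dots$. \emph{Neither 1 nor 2 is among them.} So for $m=1,2$ the solution $f_0$ of $(\Delta+m)f=0$ which is regular at the pole is independent of the solution $f_1$ with $f_1'(\pi/2)=0$. Normalize them by $\sin s\,(f_0f_1'-f_1f_0')=1$. The bounded Neumann solution of $(\Delta+m)f=u$ is
\[
f(s)=f_1(s)\int_0^sf_0\,u\sin\tilde s\,d\tilde s+f_0(s)\int_s^{\pi/2}f_1\,u\sin\tilde s\,d\tilde s .
\]
Near the pole $f_1=O(|\log s|)$ and $f_1'=O(1/s)$. The first integral is $O(s^{1/4}\|u\|_*)$ and the second is $O(\|u\|_*)$. Hence $|f|+s^{3/4}|f'|\le C\|u\|_*$.

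This solves the equations for $\psi$ and $\chi$. It then solves the equation for $\sigma$, because $\|\psi'\cot s\|_*\le\sup s^{3/4}|\psi'|$. Finally $P=-\int_s^{\pi/2}\mathcal N_4$ satisfies $s^{3/4}|P|\le C\|\mathcal N_4\|_*$. Thus the left side of (\ref{system}), with the conditions (\ref{bc}), has an inverse $\mathcal G$ with $\|\mathcal G\mathcal N\|\le C\|\mathcal N\|_*$.

\medskip
\noindent\emph{The non-linear problem.} Let $\|Y\|$ be small. Terms of kind (a) are $O(\|Y\|^2)$, and those of kind (b) are $O(s^{-3/2}\|Y\|^2)$. For kind (c), note that (\ref{beta}) gives $|\beta|/\sin s\le Cs^{1/4}\|Y\|$. The vector $(Mja,\,h^{1/2}\xi)$ is the image of $(Mj\sin s,\,jw+\lambda)$ under the matrix
\[
\begin{pmatrix}e^\sigma&0\\ h^{1/2}\beta/\sin s&h^{1/2}\end{pmatrix}.
\]
This matrix is independent of $j$ and $\lambda$, is Lipschitz in $Y$, and lies within $C\|Y\|$ of the identity. Each summand of (\ref{sums}) is homogeneous of degree $-4$ in that vector. Hence the sums, and their derivatives with respect to the matrix entries, are bounded by $C\mathcal S(M\sin s)\le C\mu s^{-3/2}$. Altogether,
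\[
\|\mathcal N(0)\|_*\le C\mu,\qquad \|\mathcal N(Y)-\mathcal N(\tilde Y)\|_*\le C\big(\mu+\|Y\|+\|\tilde Y\|\big)\|Y-\tilde Y\| .
\]
For small $\mu$, the map $Y\mapsto\mathcal G\mathcal N(Y)$ is therefore a contraction of a ball of radius $C\mu$. Its fixed point solves (\ref{E1})--(\ref{E3}) and (\ref{bc}), and the metric is within $C\mu$ of the product. The bound on loops now follows from (\ref{adm}).

\medskip
\noindent\emph{Smoothness at the pole.} Fix $n,w,M$, and let $z=1-\cos s$. By (\ref{adm}), $D$ is bounded away from zero, even at $s=0$. So $U$, $q$, $J/a$ and $\mathsf Q$ are smooth functions of $h$, $\beta$ and $a^2=e^{2\sigma}z(2-z)$. The equations take the form
\begin{equation}\label{zform}
\begin{gathered}
\big[z(2-z)A\,h^{-1}h_z\big]_z=\Phi_1,\qquad \big[A(1-z)+z(2-z)A\sigma_z\big]_z=\Phi_2,\\
P_z=\Phi_3,\qquad \beta_z=\Phi_4,
\end{gathered}
\end{equation}
where the $\Phi_i$ are smooth in $(z,h,\sigma,\beta,P)$ and $\Phi_3$ does not involve $P$. It follows that $P$, like the other fields, is continuous at $z=0$. Since $\|Y\|$ is finite, $zh_z$ and $z\sigma_z$ tend to zero there, which fixes the constants when we integrate the first two equations. Now the average $z^{-1}\int_0^zf=\int_0^1f(xz)\,dx$ is as differentiable as $f$. So if the fields are $C^k$ in $z$, then (\ref{zform}) shows that $h$, and after it $\sigma$, $P$ and $\beta$, are $C^{k+1}$. They are therefore smooth functions of $z$, hence smooth on the hemisphere. As $\beta(0)=0$, the form $\beta\,d\phi$ is smooth too. The metric has no singularity, conical or otherwise.

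\medskip
\noindent\emph{The constraint.} The difference between the two sides of (\ref{field}) now has only a $\tau\tau$ component, $E$. The Bianchi identity and conservation of the source give $(VE)_\tau/V=\frac12E_\tau$, so $V^2E$ is constant. At the pole $V=0$ and $E$ is finite. Hence $E=0$.

\medskip
\noindent\emph{The curvature.} Put $B=n^{12/5}$. By (\ref{key}), $U$ and $P'$ are $O(B)$, while
\[
|P|\le C\int_0^\infty\min(B,s^{-3/2})\,ds\le CB^{1/3}.
\]
Thus $\Phi_1$ and $\Phi_2$ are $O(B)$, and (\ref{zform}) gives $h',\sigma'=O(Bs)$. These derivatives are also $O(s^{-3/4})$, so their squares are $O(B)$. The equations then give $h'',\sigma''=O(B)$. The orthonormal curvature components of (\ref{ansatz}) are bounded by a multiple of
\[
1+|h''|+|\sigma''|+(|h'|+|\sigma'|)/s+|h'|^2+|\sigma'|^2+|P|^2+|P'|,
\]
so they are $O(B)$. This completes the proof of I.

\sect{5. The Pre-Inflationary Era}

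It is not obvious that this Universe inflates. The product $dS_2\times T^2$ is unstable in both the area and the shape of the two-torus, and the Casimir shape instability can make a cycle collapse \cite{zhang}. Two facts decide the outcome. The new images violate the null energy condition along $\phi$, and this pushes the area \emph{upwards}. [A similar effect drives the dilaton in two-dimensional de Sitter gravity \cite{mty}.] Moreover, for the hexagonal lattice the shape instability is slower than that of the area.

Following \cite{mcinnes}, we draw the Penrose diagram using the angle $n\phi\in(-\pi,\pi]$ around the longest direction. Its width is $\pi$ and its height is $\Omega=n\int_0^\infty dt/a$.

\medskip
\noindent\textbf{II.} \emph{If $M_0$ is large enough, the Lorentzian continuation of each instanton in I exists for all $t\ge0$ and satisfies $|\K|\le C/L$. At late times $U\to0$ and $\K\to\mathbf 1/L$ exponentially. This approach to de Sitter expansion sets in while the diameter is at most $CM^3\ell$. All parts of space remain in causal contact until the diameter reaches $cL$, and $\Omega/n\to\pi/2$ as $M\to\infty$, uniformly in $n$ and $w$.}

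\medskip
Let $H=\dot a/a$ and $b=e^{\psi/2}$, and now put $F=\dot\beta/a$. Let $\varsigma$ be the traceless part of $\frac12h^{-1}\dot h$, with $|\varsigma|^2=\tr\varsigma^2$. The continued equations are
\begin{align}
\dot H+H^2+H\dot\psi&=\Lambda+U-4q-\tfrac12|F|^2,\label{L1}\\
\frac{(aA\,h^{-1}\dot h)^{\textstyle\cdot}}{2aA}&=(\Lambda+U)\mathbf 1-4\mathsf Q+\tfrac12F\otimes hF,\label{L2}\\
\dot P&=-8AJ,\label{L3}\\
H\dot\psi+\tfrac14\dot\psi^2-\tfrac12|\varsigma|^2-\tfrac14|F|^2&=\Lambda-U.\label{L4}
\end{align}
Combining the trace of (\ref{L2}) with (\ref{L4}), and using $\tr\mathsf Q=U-q$, we get the Raychaudhuri equation
\begin{equation}\label{ray}
\frac{d}{dt}\Big(\frac{\dot b}{a}\Big)=\frac{b}{2a}\big(4q-|\varsigma|^2\big).
\end{equation}
Initially all velocities vanish, and $\psi$, $\chi$ and $a-1$ are $O(M^{-3/2})$.

\medskip
\noindent\emph{Leaving the product geometry.} Fix a small $\delta>0$, and take $M$ large. Let $t_1$ be the first time at which one of the following occurs:
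\[
\max(|\psi|,|\dot\psi|,|\chi|,|\dot\chi|)=\delta,\qquad a=\tfrac12,\qquad t=t_*\equiv\tfrac73\log M .
\]
Up to that time, (\ref{plane}) shows that all the $j\ne0$ sums are $O((Ma)^{-2})$ and that $q\asymp(Ma)^{-2}$, whatever the value of $\beta$. So (\ref{L3}) gives $F=O(M^{-2}\log M)$. Equation (\ref{L1}) reads $\dot H=1-H^2+O(\delta)(1+|H|)$, whence $H=\tanh t+O(\delta)$. For small $\delta$, it follows that $a$ stays above $1/2$ and that $a\ge c\,e^{9t/10}$.

By (\ref{hex}), the traceless part of (\ref{L2}) is
\[
\ddot\chi+\tanh t\;\dot\chi-\chi=O(\delta)\big(|\chi|+|\dot\chi|\big)+O(M^{-2}).
\]
The growth exponent of the left side is $(\sqrt5-1)/2<5/8$. For small $\delta$, Gronwall's inequality gives
\begin{equation}\label{shape}
|\chi|+|\dot\chi|\le CM^{-3/2}e^{5t/8}\le CM^{-1/24}.
\end{equation}
The contribution of the shear to the integral of (\ref{ray}) is therefore at most
\[
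CM^{-3}e^{(5/4-9/10)t_*}=CM^{-131/60},
\]
which is much smaller than $M^{-2}$. The contribution of $q$ is positive, is at most $CM^{-2}$, and is at least $cM^{-2}$ once $t\ge1$. Hence $|\dot b|\le CaM^{-2}$ throughout, $t_1>1$, and
\begin{equation}\label{push}
\dot b\asymp a\,M^{-2}\qquad(1\le t\le t_1).
\end{equation}
If $t_1$ were equal to $t_*$, this would give $\dot b\ge cM^{1/10}$, contradicting $|\dot\psi|\le\delta$. By (\ref{shape}), then, it is $\psi$ or $\dot\psi$ which reaches $\delta$. At that moment $\dot\psi>0$ and $\psi\ge-CM^{-3/2}$. Since $\int_0^{t_1}a\,dt\le Ca(t_1)$, equation (\ref{push}) also shows that $a(t_1)\asymp\delta M^2$. In particular $t_1\to\infty$ with $M$, and $H(t_1)=1+O(\delta)$.

\medskip
\noindent\emph{Expansion of the two-torus.} Take any sequence of our solutions with $M\to\infty$. Along a subsequence, the values of $(H,b,\dot b)$ at $t_1$ converge, while $\chi$, $\dot\chi$, $F$ and the $j\neq0$ sums tend to zero. On bounded time intervals after $t_1$, the solutions then converge to a solution of
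\begin{equation}\label{limit}
\ddot b=H\dot b,\qquad 2H\frac{\dot b}b+\frac{\dot b^2}{b^2}=\Lambda(1-b^{-4}).
\end{equation}
Its initial data have $H>0$, $b\ge1$ and $\dot b\ge0$, with at least one of the last two inequalities strict. The second equation in (\ref{limit}) makes both strict. The two equations imply $d(b\dot b^2)/db=\Lambda(b^2-b^{-2})$. So $\dot b$ stays positive, $b\to\infty$, and both $\dot b/b$ and $H$ tend to $1/L$.

Since $\delta$ can be taken arbitrarily small, the integration constant in the limit $M\to\infty$ is the one for which $\dot b=0$ at $b=1$. The limiting pre-inflationary geometry is therefore explicit:
\begin{equation}\label{explicit}
L\,\dot b=\frac{(b-1)\sqrt{b^2+2b+3}}{b},\qquad a\propto\dot b .
\end{equation}

\medskip
\noindent\emph{Inflation.} The last step adapts Wald's argument \cite{wald} to a small negative energy density. Let $\theta=\tr\K$, and let $\hat\K$ be the traceless part of $\K$. Since $Q$ is positive with trace $U$, the full equations give
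\[
\tfrac13\theta^2=\Lambda-U+\tfrac12|\hat\K|^2,\qquad \frac{d|\hat\K|}{dt}\le-\theta|\hat\K|+4U,\qquad \dot U\le-4\big(\tfrac13\theta-|\hat\K|\big)U .
\]
For a small fixed $\epsilon$, a solution cannot leave the open region $\theta>0$, $|\hat\K|<\epsilon/L$, $U<\epsilon^2/L^2$. In this region $U$ and $\hat\K$ decay exponentially. Each of the limiting solutions above enters it. As the sequence was arbitrary, all our solutions with sufficiently large $M$ enter it within a bounded time after $t_1$, with $\K$ uniformly bounded on the way. At entry $a\le CM^2$ and $h$ is bounded, so the diameter is at most $CM^3\ell$.

\medskip
\noindent\emph{Causal contact.} As $M\to\infty$, $a\to\cosh t$ on bounded intervals. We have $a\ge ce^{9t/10}$ up to $t_1$, and later times contribute $O(M^{-2})$ to $\int dt/a$. Hence $\Omega/n\to\int_0^\infty\mathrm{sech}\,t\,dt=\pi/2$. Finally, because $|\K|\le C/L$, no distance doubles in a time less than $(L/C)\log2$. If the diameter $d$ at some moment is less than half of this, a signal sent from any point then reaches every comoving observer within a time $2d$. This proves II.

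\sect{6. How Far the Approximations Can Be Trusted}

Fix $N$, let $L/L_P\to\infty$, and choose the prime $n$ so that $M_0\le M\le2M_0$. This is possible by Bertrand's postulate, and then $n\asymp L/\ell\to\infty$. Semiclassical gravity with $N$ fields fails at the length $\ell_*=\sqrt N L_P$, and (\ref{rl}) gives $\ell_*\asymp\ell/n\asymp L/n^2$. By I,
\begin{equation}\label{control}
\ell_*^2\,|\mathrm{Riem}|\le Cn^{-8/5},\qquad \frac{\text{shortest non-contractible loop}}{\ell_*}\ge c\,n^{2/5}.
\end{equation}
\emph{No part of the instanton approaches the cutoff.} The objection of \cite{gv} therefore does not apply to it.

There remain the differences between (\ref{UQ}) and the complete one-loop stress tensor. We assess these by the usual power counting; these are estimates, and the proofs of I and II do not use them. The geometry varies on the length $\rho=\max(s,s_c)$, where $s_c\asymp n^{-8/5}$ is the place at which the two bounds in (\ref{key}) cross. An image at distance $d$ has its flat-space value up to a relative error of order $\min(1,d/\rho)$. The images are separated by at least $c\ell\rho^{3/8}$, so the total error in the source is of order
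\[
\frac{\kappa\,\log n}{(\ell\rho^{3/8})^3\,\rho}\;\asymp\;\frac{\log n}{n}\,\rho^{-17/8}.
\]
This is comparable to the Casimir stress itself only in the tiny core around the pole. Its norm $\|\cdot\|_*$ is $O(n^{-2/5}\log n)$. Local higher-derivative terms, including the trace anomaly, are smaller than the Einstein terms by $\ell_*^2/\rho^2\le Cn^{-4/5}$, up to logarithms. The inverse $\mathcal G$ is bounded independently of $n$, so the resulting changes in the metric vanish as $n\to\infty$. The effect which starts the expansion, by contrast, is of the fixed order $M^{-2}$. The Lorentzian torus remains much smaller than $L$ until the de Sitter regime is reached, so the adiabatic approximation holds there too.

There is also a variant which needs no adiabatic approximation. Consider a product $S^2\times T^2$ with radius $\tilde r$, hexagonal side $\tilde\ell$ and torus area $\mathcal A$. The heat kernel gives the complete one-loop action:
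\begin{align*}
I={}&\frac{\mathcal A}{2G}(\Lambda\tilde r^2-1)-\frac{2N\tilde r^2\mathcal A}{\pi\tilde\ell^4}\sum_{\lambda\ne0}\frac1{|\lambda|^4}\int_0^\infty ye^{-y}\,k\Big(\frac{\tilde\ell^2|\lambda|^2}{4\tilde r^2y}\Big)dy\\
&+\frac{N\mathcal A}{\tilde r^2}\Big(c_1\log\frac{\tilde r}{L_P}+c_2\Big).
\end{align*}
Here $k(t)=t\sum_l(2l+1)e^{-[l(l+1)+1/3]t}$, and the last term is the renormalized contribution of $\lambda=0$. The function $k$ is smooth on $[0,\infty)$, decays exponentially, and has $k(0)=1$. Put $x=\tilde r^2/r^2$ and $\alpha=\tilde\ell^2/\ell^2$, and let $N(L_P/L)^2\log(L/L_P)\to0$. By dominated convergence, $4GI/(\sqrt3\ell^2)$ tends, with two derivatives, to
\[
-\alpha+\tfrac12x(\alpha-\alpha^{-1}).
\]
This has a non-degenerate critical point at $x=\alpha=1$, so the exact action has one nearby. The only symmetric tensors invariant under the isometry group are combinations of the two factor metrics. That critical point therefore solves all of the one-loop Einstein equations.

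Now suppose that $n$ divides $N$, and that the identification (\ref{ident}) also permutes the fields cyclically in groups of $n$. Each image with $j\ne0$ is multiplied by the trace of a permutation without fixed points, which is zero. So \emph{the undeformed quotient solves the complete one-loop equations}. Taking $N=n\asymp(L/L_P)^{2/5}$ makes $M$ of order one, and we again have a smooth instanton for a small torus. In this variant the two-torus stays at its unstable equilibrium, which is why we used untwisted fields above.

\sect{7. The Most Probable Size}

We now compare our instantons with \emph{all} smooth solutions of (\ref{field}) on $D^2\times T^2$ which have flat homogeneous slices and a totally geodesic boundary. They may have any shape and any shrinking cycle. We require only that the image sum include the shortest pair $\pm v$ of the boundary lattice, as it must if it is to describe the Casimir energy there.

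Let $I$ and $\V$ be the action and four-volume of the doubled instanton. As in \cite{mcinnes}, we compare leading saddle-point weights $e^{-W}$. The tunnelling prescription \cite{tunnel} has $W=|I|$. The FST prescription has $W=I+\nu\V$, where $\nu=c_{\rm FST}V_6/L_s^{10}$ is built from their decoherence constant, the internal volume [which we hold fixed] and the string length.

Let $d_1\le d_2\le d_3$ be the successive minima of the boundary lattice, that is, the lengths of the three shortest independent closed geodesics.

\medskip
\noindent\textbf{III.} \emph{Use either the tunnelling weight or the FST weight with $\nu\ge\Lambda/\pi G$, and let $L/\ell$ be large. Choose an instanton from I with $M\le2M_0$. Then every instanton which is at least as probable creates a torus with}
\begin{equation}\label{size}
0.71\,\ell\;\le\;d_1\le d_2\le d_3\;\le\;28M_0\,\ell .
\end{equation}

\medskip
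On the boundary, $2\kappa d_1^{-4}\le U=\Lambda=\kappa Z\ell^{-4}$. So $d_1\ge(2/Z)^{1/4}\ell$, which gives the lower bound.

The trace of (\ref{comp}) is $V_{\tau\tau}+3\Lambda V=UV\ge0$. Let $V_0$ be the volume of the boundary, where $V_\tau=0$. At a distance $x\le\pi L/6$ from the boundary we then have $V\ge V_0\cos(3x/L)$, and so
\begin{equation}\label{vol}
\V\ge\tfrac23LV_0 .
\end{equation}
Integrating the same equation, with $V_\tau\ge0$ at the pole, gives $\int UV\,d\tau\le3\Lambda\int V\,d\tau$. Since $R=4\Lambda$, the action is $I=-(8\pi G)^{-1}\int\sqrt g\,(\Lambda+U)$. Therefore
\[
\frac{\Lambda\V}{8\pi G}\le-I\le\frac{\Lambda\V}{2\pi G}.
\]
For either weight, then, $W/\V$ is positive and varies by at most a factor of four over the whole class.

Our instanton has $\V=LM\ell^3[1+O(\mu)]/\sqrt2$. Any instanton which is at least as probable has at most four times this volume. By (\ref{vol}), it has
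\[
V_0\le3\sqrt2\,M\ell^3[1+O(\mu)]\le10M_0\ell^3 .
\]
Minkowski's second theorem for a three-dimensional Euclidean lattice states that $d_1d_2d_3\le\sqrt2\,V_0$. Together with the lower bound on $d_1$, this proves III.

For our instantons, (\ref{key}) shows that the new images change the action only by a relative amount $O(\mu)$. Thus
\begin{equation}\label{action}
|I|=\frac{\sqrt3\,\ell^2}{4nL_P^2}\,[1+O(\mu)]\approx0.41\,M\,N^{3/4}\Big(\frac L{L_P}\Big)^{1/2}.
\end{equation}
[The same power of $L/L_P$ occurs for the Casimir wormholes of \cite{fgjv}.] This is large, as a saddle-point calculation requires. It is nevertheless far smaller than the value $\pi L^2/L_P^2$ for the four-sphere. With the tunnelling weight, the small torus is thus exponentially more probable than a spherical Universe, as Linde anticipated. The unmodified Hartle--Hawking weight $e^{-I}$ has the opposite preference, and does not select a small Universe.

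\sect{8. Conclusion}

The scenario of \cite{mcinnes} has three parts: the Universe is born as a torus much smaller than $L$, it remains causally connected while it grows, and it then inflates. We have obtained all three from a smooth real instanton, with free scalar fields in place of the postulated fluid and with no equation-of-state parameter to be selected. The initial size is of order $\ell\approx1.345N^{1/4}(L_PL)^{1/2}$. The Penrose diagram is about $n/2$ times taller than it is wide, and $n$ grows like $(L/L_P)^{1/2}$. Contrary to the conclusion of \cite{gv}, no Planck-scale region is needed.

For $L=10^4L_P$ one finds $\ell\approx135N^{1/4}L_P$, comparable to the side of about $230L_P$ found in \cite{mcinnes}. This comparison is only indicative, since we have not computed $M_0$ and our results are asymptotic in $L/L_P$.

Several questions remain. Statement III fixes the most probable size up to a constant factor, but it does not identify the single most probable instanton or show that this one inflates. That would require the solutions with $M<M_0$. We have not computed the gravitational fluctuation determinant or derived the choice of weight from an integration contour. An embedding in string theory would also need the loops at the pole to be longer than the string length. These questions can now be studied on a non-singular background.

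\end{document}
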